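\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry,palatino,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ent}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ETI}{\mathbf{ETI}}
\newcommand{\TI}{\mathbf{T}_2}
\newcommand{\LSI}{\mathbf{LSI}}

\title{The entropic Talagrand inequality lies strictly between\\ the logarithmic Sobolev and Talagrand inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

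\begin{document}
\maketitle

\begin{abstract}
Conforti and Ripani proved that the entropic Talagrand inequality is equivalent to reverse hypercontractivity for exponents $q\le 0\le p$, and left open whether it is equivalent to the logarithmic Sobolev inequality. We show that it is not, and we find the exact curvature threshold. The inequality with constant $\lambda$ at all times, together with the curvature lower bound $-K$, implies a logarithmic Sobolev inequality if and only if $K<\lambda$. We also prove that one reverse hypercontractive estimate, at one time and for any pair $q<p<1$, is equivalent to the entropic Talagrand inequalities on every bounded time interval, to a Cheeger-type condition on sets, and to a deviation inequality involving only the Dirichlet form. Stability under bounded perturbations follows. Finally, Talagrand's inequality implies the entropic one at a fixed time under any curvature lower bound, but not in general.
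\end{abstract}

\tableofcontents

\section{Introduction and statements of the main results}

Schr\"odinger \cite{Schr} asked how a large system of independent diffusing particles most probably moves between two prescribed distributions. The exponential rate of this rare event is the \emph{entropic transportation cost}. Mikami \cite{Mik} and L\'eonard \cite{Leo} showed that, once rescaled, it converges for short times to the quadratic Monge--Kantorovich cost. Inequalities from optimal transport thus have entropic counterparts, and one would like to know whether these carry new information. We answer this question for Talagrand's inequality.

A probability measure $m$ on $\R^d$ satisfies Talagrand's inequality $\TI(\lambda)$ \cite{Tal}, respectively the logarithmic Sobolev inequality $\LSI(\lambda)$, if
\[
W_2^2(\mu,m)\le\frac2\lambda\,\ent(\mu|m)\quad\forall\mu,
\qquad\text{respectively}\qquad
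\mathrm{Ent}_m(g^2)\le\frac2\lambda\int|\nabla g|^2\De m\quad\forall g .
\]
Here $W_2$ is the quadratic Wasserstein distance and $\ent$ the relative entropy. We omit $\lambda$ when an inequality holds for some $\lambda>0$. Otto and Villani \cite{OV} proved that $\LSI(\lambda)$ implies $\TI(\lambda)$. Cattiaux and Guillin \cite{CG} disproved the converse, and Gozlan \cite{Goz} characterized $\TI$ on the line.

Replacing $W_2^2$ by the entropic cost at time $t$ gives the \emph{entropic Talagrand inequality}, which Conforti \cite{Con} obtained under the Bakry--\'Emery condition (see also \cite{CT}). We write $\ETI$ if it holds at some time, and $\ETI_\infty(\lambda)$ if it holds at all times with the same constant $\lambda$; see Definition \ref{def}. Conforti and Ripani \cite{CR} showed that it is equivalent to reverse hypercontractivity restricted to the exponents $q\le0\le p$, and they obtained the implications
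\begin{equation}\label{chain}
\LSI\ \Longrightarrow\ \ETI_\infty\ \Longrightarrow\ \ETI\ \Longrightarrow\ \TI .
\end{equation}
Unrestricted reverse hypercontractivity is equivalent to $\LSI$ \cite{Bak}. Whether the restricted form is too was left open in \cite[Remarks 2.2 and 2.3]{CR}, and we know of no later work deciding any of the converses in \eqref{chain}. Our results are the following.

\begin{itemize}
\item \emph{All exponents, and a static characterization} (Theorem \ref{char}). A single estimate $\|P_tf\|_q\ge\|f\|_p$, with $q<p<1$ of any signs, is equivalent to $\ETI$. It yields the two-marginal inequalities of \cite{CR} on every bounded time interval. Moreover, $\ETI$ is equivalent to a condition on subsets of $\R^d$ which involves no product spaces, and to an inequality which involves no semigroup. All constants are dimension free.
\item \emph{The sharp answer to the question of \cite{CR}} (Theorem \ref{sharp}). If the Hessian of the potential is at least $-K$ with $K<\lambda$, then $\ETI_\infty(\lambda)$ implies $\LSI$. This already fails for $K=\lambda$, in dimension one.
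\item \emph{The other two implications in \eqref{chain} are strict as well} (Theorems \ref{shear} and \ref{t2}), although the last one becomes an equivalence under any lower bound on the Hessian. The property $\ETI$ is stable under bounded perturbations and invertible linear maps. In contrast, a linear map can destroy $\ETI_\infty$.
\end{itemize}

Several ingredients are adapted from earlier work. Treating small values by a Poincar\'e inequality and large values by a tail condition is the strategy used for $\TI$ in \cite{CG,Goz}, and our condition on sets is a diffusion analogue of the conditional tail bounds of \cite{Goz}. We also use the Davies--Gaffney method \cite{Dav}, Moser's logarithmic energy estimate, and time averages of $-\log P_t$ in the spirit of \cite{HR}. A related endpoint example, for the criterion that derives $\LSI$ from Gaussian integrability, is due to Chen and Wang \cite{CW}.

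\subsubsection*{Organization of the article}
The rest of Section 1 fixes the notation. Section \ref{s:equiv} contains the characterization, Section \ref{s:prop} treats stability and large times, and Section \ref{s:rel} makes the comparison with $\LSI$ and $\TI$. The classical results that we use are stated in the appendix.

\subsection{Langevin dynamics and entropic transportation cost}

Throughout, $m=e^{-V}\De x$ is a probability measure on $\R^d$ with $V$ smooth, and $m(f)=\int f\De m$. Since $m$ is finite, the diffusion
\[
\De X_t=-\tfrac12\nabla V(X_t)\,\De t+\De B_t
\]
does not explode. Its semigroup $P_t=e^{tL}$ is symmetric in $L^2(m)$ and has a smooth positive kernel. In the notation of \cite{CR} we have $V=2U$ and $\varepsilon=1$. This is no restriction, because the inequalities there depend on $\varepsilon$ only through $\varepsilon s$ and $\varepsilon t$. If $R_{0t}$ is the law of $(X_0,X_t)$ when $X_0\sim m$, the entropic cost is
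\[
\cT_t(\mu,\nu)=\inf\{\ent(\pi|R_{0t}):\ \pi\text{ is a coupling of }\mu\text{ and }\nu\}.
\]
We set $\cE(f)=\int|\nabla f|^2\De m$, and we denote by $H^1_b$ the algebra of bounded functions in $H^1(m)$. Recall that $\int gLf\,\De m=-\frac12\int\nabla f\cdot\nabla g\,\De m$. Let $\gamma\ge0$ be the best constant in the Poincar\'e inequality $\gamma\Var_m(f)\le\cE(f)$. By the spectral theorem, $\cE(P_tf)\le e^{-\gamma t}\cE(f)$.

\subsection{The Hamilton--Jacobi--Bellman semigroup}

For bounded Borel $f$ let $Q_tf=-\log P_te^{-f}$. This is an order preserving semigroup, and $Q_tf\le P_tf$ by Jensen's inequality. We define
\[
\kappa(t)=\sup\Big\{k\ge0:\ \int e^{kQ_tf}\De m\le e^{k\,m(f)}\ \text{ for all bounded }f\Big\}.
\]
The admissible $k$ form a closed interval, and $\kappa$ is nondecreasing because $m(Q_sf)\le m(f)$.

We write $\|f\|_p=m(f^p)^{1/p}$ for $p\neq0$ and $\|f\|_0=e^{m(\log f)}$. This quantity is nondecreasing in $p$. Reverse hypercontractive estimates are understood for all $f$ bounded above and away from zero, and they extend to indicator functions by monotone limits. For $p<1$ put $p'=p/(p-1)$. The reverse H\"older formula $\|h\|_{p'}=\inf\{m(fh):\|f\|_p=1\}$ and the symmetry of $P_t$ give, for $p,q<1$,
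\begin{equation}\label{dual}
\|P_tf\|_q\ge\|f\|_p\quad\forall f
\qquad\Longleftrightarrow\qquad
\|P_tf\|_{p'}\ge\|f\|_{q'}\quad\forall f .
\end{equation}

\section{Entropic Talagrand inequalities and their properties}

\begin{mydef}\label{def}
Let $\lambda>0$ and $0<s<t$. As in \cite{CR}, $\ETI(\lambda,s,t)$ and $\ETI(\lambda,t)$ denote respectively the inequalities
\[
\cT_t(\mu,\nu)\le\frac{\ent(\mu|m)}{1-e^{-\lambda s}}+\frac{\ent(\nu|m)}{1-e^{-\lambda(t-s)}}\quad\forall\mu,\nu,
\qquad\quad
\cT_t(\mu,m)\le\frac{\ent(\mu|m)}{1-e^{-\lambda t}}\quad\forall\mu .
\]
We say that $m$ satisfies $\ETI$ if $\ETI(\lambda,t)$ holds for some $\lambda,t>0$. We say that it satisfies $\ETI_\infty(\lambda)$ if $\ETI(\lambda,s,t)$ holds for all $0<s<t$.
\end{mydef}

The dual forms found in \cite[Theorems 2.2 and 2.3 and their proofs]{CR} are
\begin{align}
\ETI(\lambda,s,t)&\iff \|P_tf\|_{1-e^{\lambda s}}\ge\|f\|_{1-e^{-\lambda(t-s)}}\quad\forall f,\label{cr1}\\
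\ETI(\lambda,t)&\iff\kappa(t)\ge e^{\lambda t}-1\iff\|P_tf\|_{1-e^{\lambda t}}\ge\|f\|_0\quad\forall f.\label{cr2}
\end{align}
It follows that, for any $T>0$,
\begin{equation}\label{onetwo}
\ETI(\lambda,s,t)\ \text{ for all }0<s<t\le T
\iff\kappa(t)\ge e^{\lambda t}-1\ \text{ for all }0<t\le T .
\end{equation}
For the direct implication let $s\uparrow t$. For the converse, \eqref{cr2} and \eqref{dual} give
$\|P_tf\|_{1-e^{\lambda s}}\ge\|P_{t-s}f\|_0\ge\|f\|_{1-e^{-\lambda(t-s)}}$.

\subsection{Equivalent forms}\label{s:equiv}

The role that Lipschitz functions play for $\TI$ is played here by a larger class. For $\alpha\ge1$, let $\cF_\alpha$ be the set of $u\in H^1_b$ such that
\[
\int|\nabla u|^2g^2\,\De m\le\alpha\int g^2\De m+\cE(g)\qquad\forall g\in H^1_b .
\]
The classes $\cF_\alpha$ increase with $\alpha$. Taking $g=1$ shows that $\cE(u)\le\alpha$ on $\cF_\alpha$.

\begin{theorem}[Characterization of $\ETI$]\label{char}
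The following are equivalent.
\begin{enumerate}[(i)]
\item There are $t>0$ and $q<p<1$ such that $\|P_tf\|_q\ge\|f\|_p$ for all $f$.
\item $\ETI(\lambda,t)$ holds for some $\lambda,t>0$.
\item For every $T>0$ there is $\lambda>0$ such that $\ETI(\lambda,s,t)$ holds for all $0<s<t\le T$.
\item There are $t,M>0$ such that, for all $\alpha\ge1$ and all Borel sets $A$ with $m(A)\ge\frac12$,
\[ m\big(P_t\one_A<e^{-M\alpha}\big)\le e^{-\alpha}\,m(A^c). \]
\item There is $C\geq1$ such that, for all $\alpha\ge1$ and $u\in\cF_\alpha$,
\[ m\big(u-m(u)>C\alpha\big)\le e^{-\alpha}\int|\nabla u|^2\De m . \]
\end{enumerate}
Each of them implies $\gamma>0$. In every implication, the constants obtained depend only on the constants assumed (and on $T$), not on $d$ or $V$.
\end{theorem}

\begin{remark}
One cannot take $T=\infty$ in (iii); see Theorem \ref{shear}. The concentration property of \cite[Theorem 2.4]{CR} must be checked on all the products $m^{\otimes n}$. In (iv), the factor $m(A^c)$ replaces tensorization.
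\end{remark}

We need three lemmas. The first produces a majorant of $Q_sf$ whose energy is paid for by the decrease of its mean.

\begin{lemma}\label{reg}
Assume $\gamma>0$ and set $c(s)=(e^{\gamma s}-1)/(8\gamma)$. For every bounded $f$ there are functions $g_s\in H^1_b$, $s>0$, such that $m(g_s)$ is nonincreasing in $s$ and
\[ Q_sf\le g_s,\qquad c(s)\,\cE(g_s)\le m(f)-m(g_s). \]
\end{lemma}

\begin{proof}
Let $u_r=Q_rf$. Integration by parts gives $\frac{\De}{\De r}m(u_r)=-\frac12\cE(u_r)$. Put
\[
\omega(r)=\frac{e^{\gamma(s-r)}-1}{e^{\gamma s}-1},\qquad
g_s=\int_0^s(-2\omega\omega')(r)\,P_{s-r}u_r\,\De r .
\]
The weight is a probability density on $[0,s]$ and $P_{s-r}u_r\ge Q_sf$, so $g_s\ge Q_sf$. Moreover
\[ m(f)-m(g_s)=\frac12\int_0^s\omega(r)^2\cE(u_r)\,\De r . \]
This is nondecreasing in $s$, because $\omega(r)$ is. Finally, the Minkowski and Cauchy--Schwarz inequalities give
\[
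\cE(g_s)\le4\int_0^se^{-\gamma(s-r)}\omega'(r)^2\De r\int_0^s\omega(r)^2\cE(u_r)\De r
=\frac{m(f)-m(g_s)}{c(s)} .\qedhere
\]
\end{proof}

The second lemma passes from sets to functions. For $\epsilon\in(0,\frac12]$, we say that $\mathbf E(t,M,\epsilon)$ holds if, for every $\alpha\ge1$, there is a sub-probability measure $\sigma$ on $[0,t]$ such that $P_\sigma=\int P_s\,\sigma(\De s)$ satisfies
\[
m\big(P_\sigma\one_A<e^{-M\alpha}\big)\le e^{-\alpha}m(A^c)\qquad\text{whenever }m(A^c)\le\epsilon .
\]

\begin{lemma}\label{sets}
Assume $\mathbf E(t,M,\epsilon)$.
\begin{enumerate}[(a)]
\item If $\epsilon=\frac12$, then $\gamma t$ is at least a positive constant depending only on $M$.
\item If $\gamma>0$, then $\displaystyle\kappa(3t)\ge\min\Big\{\frac1{2M},\frac{\epsilon(e^{\gamma t}-1)}{192}\Big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quantity $m(\one_{A^c}P_s\one_A)=m(\one_A(1-P_s)\one_A)$ is nondecreasing in $s$ by the spectral theorem. Taking $\alpha=1$, we get for $m(A^c)\le\frac12$
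\[ m(\one_{A^c}P_t\one_A)\ge m(\one_{A^c}P_\sigma\one_A)\ge h\,m(A^c),\qquad h=e^{-M}(1-2/e). \]
Cheeger's inequality (Lemma \ref{cheeger}) gives $1-e^{-\gamma t/2}\ge h^2/8$.

(b) Let $k$ be the minimum in the statement. Increasing $M$, we may assume $kM=\frac12$. Let $f$ be bounded and let $g=g_t$ be given by Lemma \ref{reg}. Adding a constant to $f$, we may assume $m(g)=0$. Put $v=m(g^2)$ and $w=Q_{2t}g\ge Q_{3t}f$. The function
\[ g^*=\sup_{t\le s\le2t}|P_sg|\le|P_tg|+\int_t^{2t}|LP_sg|\,\De s \]
satisfies $\|g^*\|_2^2\le4v$, because $\|LP_s\|_{2\to2}\le1/(es)$.

Let $r>0$ satisfy $4v/r^2\le\epsilon$, and let $A=\{g^*\le r\}$, so that $m(A^c)\le4v/r^2$. For $s\le t$ we have
\[ e^{-w}=P_sP_{2t-s}e^{-g}\ge P_se^{-g^*}\ge e^{-r}P_s\one_A . \]
Hence $m(w>r+M\alpha)\le4ve^{-\alpha}/r^2$ for all $\alpha\ge1$. Integrating this tail bound gives
\begin{equation}\label{tail}
\int\big(e^{kw}-e^{kr+1/2}\big)_+\De m\le e^{kr-1/2}\,\frac{4v}{r^2}.
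\end{equation}
If $4v\le\epsilon M^2$, take $r=M$. Since $w\le P_{2t}g$ and $e^{\min(1,z)}\le1+z+z^2$ for all real $z$,
\[ m(e^{kw})=m\big(e^{\min(1,kw)}\big)+m\big((e^{kw}-e)_+\big)\le1+k^2v+16k^2v . \]
Otherwise take $r=\sqrt{4v/\epsilon}$, so that $kr>\frac12$. Then \eqref{tail} gives $\log m(e^{kw})\le kr+1\le6k^2r^2$. In both cases
\[
\log m(e^{kQ_{3t}f})\le\frac{24k^2v}{\epsilon}\le\frac{24k^2}{\epsilon\gamma}\,\cE(g)\le k\,c(t)\,\cE(g)\le k\,m(f).\qedhere
\]
\end{proof}

The third lemma is a Davies--Gaffney estimate with the energy on the right-hand side.

\begin{lemma}\label{gaffney}
Let $j\ge1$, $0\le v\in\cF_j$ and $A=\{v=0\}$. Then
\[ \int(e^{v/2}-1)^2(P_t\one_A)^2\,\De m\le e^{jt/2}\,\cE(v)/j . \]
\end{lemma}

\begin{proof}
Put $w=e^{v/2}-1$, $h=P_t\one_A$ and $y(t)=m(w^2h^2)$, so that $y(0+)=0$. We have $|\nabla w|^2\le\frac12|\nabla v|^2(w^2+1)$ and $0\le h\le1$. Using the definition of $\cF_j$ with $g=wh$, we obtain
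\[
y'=-\int\nabla h\cdot\nabla(w^2h)\,\De m=\int h^2|\nabla w|^2\De m-\cE(wh)\le\frac j2\,y+\frac12\cE(v).
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We prove (iii)$\Rightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(v)$\Rightarrow$(iii).

\medskip\noindent\emph{(iii)$\Rightarrow$(iv).} With $s=t/2$ and $f=\one_A$, \eqref{cr1} reads
\begin{equation}\label{ind}
\|P_t\one_A\|_{1-e^{\lambda t/2}}\ge\|\one_A\|_{1-e^{-\lambda t/2}} .
\end{equation}
Setting $b=e^{\lambda t/2}-1$, this says that $\int(P_t\one_A)^{-b}\De m\le m(A)^{-1-b}$. Since $P_t\one_A\le1$, for all $r>0$ we get
\begin{equation}\label{ind2}
(e^{br}-1)\,m(P_t\one_A\le e^{-r})\le m(A)^{-1-b}-1\le
\begin{cases}
2^{2+b}\,m(A^c)&\text{if }m(A^c)\le\frac12,\\
(2+2b)\,m(A^c)&\text{if }m(A^c)\le\frac1{2+2b}.
\end{cases}
\end{equation}
The first bound gives (iv) for $M$ large enough.

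\medskip\noindent\emph{(iv)$\Rightarrow$(ii)$\Rightarrow$(i).} Apply Lemma \ref{sets} with $\sigma=\delta_t$, and then \eqref{cr2}.

\medskip\noindent\emph{(i)$\Rightarrow$(v).} If $q<0$, lower $p$ to $\min(p,q/2)$. If $q\ge0$, raise $q$ to $(p+q)/2$ and use \eqref{dual}. In both cases we find $0<a<b$ such that $\|P_tf\|_{-b}\ge\|f\|_{-a}$ for all $f$. Expanding to second order at $f=1$ gives $(1+b)\Var_m(P_tg)\le(1+a)\Var_m(g)$. Therefore $\gamma t\ge\log\frac{1+b}{1+a}>0$.

Next let $m(A^c)\le e^{-j}$ and $f=\one_A+e^{-j/a}\one_{A^c}$. Then
\[ \int(P_tf)^{-b}\De m\le\big(1+e^jm(A^c)\big)^{b/a}\le1+2^{b/a}e^jm(A^c). \]
The integrand is at least $1$ everywhere, and at least $2^{-b}e^{jb/a}$ where $P_t\one_A\le e^{-j/a}$. As $b>a$, there are $\theta\in(0,\frac12]$ and $j_0\ge1$, depending only on $a$ and $b$, such that $e^{\theta j_0}\ge2$ and
\begin{equation}\label{step0}
m\big(P_t\one_A\le e^{-j/a}\big)\le e^{-2\theta j}m(A^c)\qquad\text{if }j\ge j_0\text{ and }m(A^c)\le e^{-j}.
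\end{equation}
Fix $N$ such that $e^{jt/2+2j/a}(e^{Nj/2}-1)^{-2}\le e^{-2j}$ for all $j\ge1$.

Let $\alpha\ge j_0$, let $u\in\cF_\alpha$ have mean zero, and put $G(r)=m(u>r)$. Suppose that $j_0\le j\le\alpha$ and $G(r)\le e^{-j}$. The function $v=\sqrt{j/\alpha}\,(u-r)_+$ belongs to $\cF_j$, vanishes exactly on $A=\{u\le r\}$, and satisfies $\cE(v)/j\le\cE(u)/\alpha\le1$. Split the set $\{v>Nj\}$ according to whether $P_t\one_A\le e^{-j/a}$ or not. By \eqref{step0} and Lemma \ref{gaffney},
\begin{equation}\label{step}
G\big(r+N\sqrt{\alpha j}\big)\le e^{-2\theta j}G(r)+e^{-2j}\,\cE(u)/\alpha\le e^{-(1+\theta)j}.
\end{equation}
For $r_0=\sqrt{\alpha e^{j_0}/\gamma}$, the Poincar\'e inequality gives $G(r_0)\le e^{-j_0}\cE(u)/\alpha\le e^{-j_0}$. Starting from $r_0$, apply \eqref{step} with $j_n=(1+\theta)^nj_0$ for as long as $j_n\le\alpha$. The increments $N\sqrt{\alpha j_n}$ form a geometric sequence bounded by $N\alpha$. So we reach some $r\in[r_0,C'\alpha]$ with $G(r)\le e^{-\alpha}$, where $C'$ depends only on $a,b,t$. We also have $G(r)\le G(r_0)\le\cE(u)$. One more use of the first inequality in \eqref{step}, with $j=\alpha$, gives
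\[ G\big((C'+N)\alpha\big)\le2e^{-2\theta\alpha}\cE(u)\le e^{-\theta\alpha}\cE(u). \]
For general $\alpha\ge1$, apply this with $j_0\alpha/\theta$ in place of $\alpha$. This proves (v).

\medskip\noindent\emph{(v)$\Rightarrow$(iii).} Let $0<t\le1$, $\alpha\ge1$ and $m(A)\ge\frac12$. Put
\[
\eta=\frac t{16C},\qquad\beta=\frac\alpha{4\eta^2},\qquad z=\frac{C\alpha}\eta=\frac{\beta t}4\ge16,
\qquad\phi=e^{-4z}+\int_0^\infty\beta e^{-\beta s}P_s\one_A\,\De s .
\]
Then $L\phi=\beta(\phi-e^{-4z}-\one_A)\le\beta\phi\one_{A^c}$. Let $u=-\log\phi\in H^1_b$. For $g\in H^1_b$,
\[
\frac12\int g^2|\nabla u|^2\De m+\int g\,\nabla g\cdot\nabla u\,\De m=\int g^2\frac{L\phi}\phi\,\De m\le\beta\int_{A^c}g^2\De m .
\]
Taking $g=1$ gives $\cE(u)\le2\beta m(A^c)$. For general $g$, Young's inequality gives $\int g^2|\nabla u|^2\De m\le4\beta m(g^2)+4\cE(g)$. Thus $\pm\eta u\in\cF_\alpha$, and (v) yields
\[ m\big(|u-m(u)|>z\big)\le\alpha e^{-\alpha}m(A^c)\le e^{-\alpha/2}m(A^c)<\tfrac13 . \]
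The function $\phi-e^{-4z}$ takes values in $[0,1]$ and has mean at least $\frac12$, so $m(u\le\log4)\ge\frac13$. It follows that $m(u)\le z+\log4$. Hence, outside a set of measure at most $e^{-\alpha/2}m(A^c)$,
\[ \int_0^t\beta e^{-\beta s}P_s\one_A\,\De s\ge\phi-2e^{-4z}\ge\tfrac14e^{-2z}-2e^{-4z}\ge e^{-3z}. \]
Replacing $\alpha$ by $2\alpha$, we have proved $\mathbf E(t,96C^2/t,\frac12)$ for all $t\le1$. Lemma \ref{sets}(a) with $t=1$ bounds $\gamma$ from below. Lemma \ref{sets}(b) then gives $\kappa(3t)\ge c_0t$ for $t\le1$, where $c_0>0$ depends only on $C$. Since $\kappa$ is nondecreasing, (iii) follows from \eqref{onetwo}.
\end{proof}

\subsection{Stability properties and large times}\label{s:prop}

Stability under bounded perturbations is due to Holley and Stroock \cite{HS} for $\LSI$, and to Gozlan, Roberto and Samson \cite{GRS} for $\TI$. For $\ETI$ a perturbation changes the cost as well as the measure. Condition (v) removes this difficulty.

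\begin{cor}[Perturbation]\label{pert}
Let $m$ satisfy $\ETI$. Then so does every probability measure $e^{-W}m$ with $W$ smooth and bounded, and so does the image of $m$ under any invertible linear map.
\end{cor}

\begin{proof}
Pull the new measure and its gradient back by the linear map, if there is one, and mark the resulting objects with a tilde. For some $\Lambda\ge1$, the measures $m,\tilde m$ are within a factor $\Lambda$ of each other, and so are the two squared gradients. If $u\in\tilde\cF_\alpha$, then $\Lambda^{-2}u\in\cF_\alpha$. Consequently $|\tilde m(u)-m(u)|^2\le\Lambda\Var_m(u)\le\Lambda^5\alpha/\gamma$. With $\tilde C=C\Lambda^2+\sqrt{\Lambda^5/\gamma}$, condition (v) for $m$ gives
\[ \tilde m\big(u-\tilde m(u)>\tilde C\alpha\big)\le\Lambda^{-3}e^{-\alpha}\cE(u)\le e^{-\alpha}\tilde\cE(u).\qedhere \]
\end{proof}

We turn to $\ETI_\infty$. It can be tested on sets, and it follows from a single contraction of entropy. The link between minorization and reverse hypercontractivity goes back to \cite{MOS}.

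\begin{prop}[All times]\label{alltimes}
\leavevmode
\begin{enumerate}[(a)]
\item $m$ satisfies $\ETI_\infty$ if and only if there is $\lambda>0$ such that \eqref{ind} holds for all $t>0$ and all $A$ with $m(A)>0$.
\item Suppose that $\ent(\mu P_T|m)\le\theta\ent(\mu|m)$ for all $\mu$, for some $T>0$ and $\theta\in(0,1)$. Then $m$ satisfies $\ETI_\infty$. This applies when $P_T(x,\cdot)\ge(1-\theta)\nu$ for all $x$, for some probability measure $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity in (a) is \eqref{cr1}. For the rest, by \eqref{onetwo} it suffices to check that (iii) holds and that $\kappa$ grows at least exponentially.

(a) By \eqref{ind2}, condition (iv) holds, so (iii) holds and $\gamma>0$. Inequality \eqref{ind} remains true when $\lambda$ is lowered, so we may assume $\lambda\le\gamma$. The second bound in \eqref{ind2} gives $\mathbf E(t,M,\epsilon)$ with $M=(1+\log(3+2b))/b$ and $\epsilon=1/(2+2b)$. By Lemma \ref{sets}(b), $\kappa(3t)\ge e^{\lambda t/4}$ for large $t$.

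(b) For bounded $\varphi$ and any $\mu$,
\[ \mu(P_T\varphi)-\ent(\mu|m)\le\mu P_T(\varphi)-\theta^{-1}\ent(\mu P_T|m)\le\theta^{-1}\log m(e^{\theta\varphi}). \]
Take the supremum over $\mu$, replace $\varphi$ by $b\varphi$, and use $Q_T\le P_T$. This gives $\|e^{Q_T\varphi}\|_b\le\|e^\varphi\|_{\theta b}$ for all $b>0$. So (i) holds, hence (iii), and moreover $\kappa(t+T)\ge\kappa(t)/\theta$. For the last claim write $P_T=(1-\theta)\nu+\theta K$ with $K$ a Markov kernel. Joint convexity of the entropy gives $\ent(\mu P_T|mP_T)\le\theta\ent(\mu K|mK)\le\theta\ent(\mu|m)$.
\end{proof}

\begin{theorem}[$\ETI_\infty$ is not linearly invariant]\label{shear}
There is a smooth potential on $\R^2$ such that $m$ satisfies $\ETI_\infty$, while its image $\tilde m$ under $(x,y)\mapsto(x+y,y)$ satisfies $\ETI$ but not $\ETI_\infty$.
\end{theorem}

\begin{remark}
Thus $\ETI_\infty$ cannot be characterized by any inequality whose validity, up to constants, is independent of the choice of Euclidean norm. This excludes $\LSI$, $\TI$ and any condition of the same kind as (v).
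\end{remark}

\begin{proof}
For $n\ge1$ let $z_n=10n^5$ and $J_n=[z_n,z_n+5n^4]$. These intervals are disjoint. Choose a smooth even function $\Phi$, nondecreasing on $\R_+$, with $\Phi(x)\ge x^4$ and $\Phi'=4n^3$ on $J_n$. It suffices to let $\Phi$ rise steeply outside the intervals. Let $\chi$ be smooth, even and nondecreasing on $\R_+$, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Up to a normalizing constant, set
\[ V(x,y)=(1-\chi(y))\,x^4+\chi(y)\,\Phi(x)+y^4 . \]

\emph{The measure $m$.} We have $\mathrm{sgn}(y)\,\partial_yV\ge4|y|^3$. Let $(X,Y)$ be the diffusion, started anywhere. Consider the event that $|B^1|,|B^2|\le\frac16$ on $[0,36]$, which has a fixed positive probability. On this event $\bar Y=Y-B^2$ satisfies $\frac{\De}{\De t}|\bar Y|\le-\frac14|\bar Y|^3$ whenever $|\bar Y|\ge\frac13$. Hence $|\bar Y|\le\frac13$ and $|Y|\le\frac12$ on $[18,36]$. During this period $\partial_xV=4X^3$, and the same argument gives $|X_{36}|\le\frac12$. The kernel of $P_1$ is bounded below on compact sets. So the minorization in Proposition \ref{alltimes}(b) holds with $T=37$, and $m$ satisfies $\ETI_\infty$.

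\emph{The measure $\tilde m$.} It satisfies $\ETI$ by Corollary \ref{pert}. Its potential is $V(\xi-y,y)$. Let
\[
D_n=\{\xi-y\in J_n,\ y>1\},\qquad G_n=\{\xi-y-z_n\in[4n^4,4n^4+1],\ y\in[n,n+1]\}.
\]
For large $n$ we have $\tilde m(D_n)\le Ce^{-\Phi(z_n)}\le Ce^{-n^{20}}$ and $\tilde m(G_n)\ge e^{-\Phi(z_n)-17n^7}$. Inside $D_n$, the diffusion associated with $\tilde m$ solves
\[ \De\xi=-2n^3\De t+\De B^1,\qquad\De Y=2(n^3-Y^3)\,\De t+\De B^2 . \]
Start it in $G_n$ with $n\ge8$, and suppose that $|B^1|,|B^2|\le n/8$ on $[0,n]$. The probability of this event tends to $1$. The quantity $|Y-B^2-n|$ decreases whenever it exceeds $n/8$. Hence, until time $n$ or the exit from $D_n$,
\[ |Y-n|\le n/4,\qquad \xi-Y-z_n\in[2n^4-n,\,4n^4+n]. \]
So the process does not leave $D_n$ by time $n$. Therefore $\tilde P_n\one_{D_n^c}\le e^{-1}$ on $G_n$ for large $n$.

If $\tilde m$ satisfied $\ETI_\infty(\lambda)$, the second bound in \eqref{ind2} with $t=n$, $r=1$ and $A=D_n^c$ would give
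\[ e^b-1\le C(2+2b)\,e^{17n^7},\qquad b=e^{\lambda n/2}-1. \]
This is false for large $n$.
\end{proof}

\subsection{Relation with other functional inequalities}\label{s:rel}

\subsubsection*{The logarithmic Sobolev inequality}

\begin{theorem}[The exact curvature threshold]\label{sharp}
Let $\lambda>0$.
\begin{enumerate}[(a)]
\item If $m$ satisfies $\ETI_\infty(\lambda)$ and $\mathrm{Hess}\,V\ge-K$ with $0\le K<\lambda$, then $m$ satisfies $\LSI\big((\lambda-K)^2/(4\lambda)\big)$.
\item There is a smooth even potential on $\R$, with $V''\ge-\lambda$, such that $m$ satisfies $\ETI_\infty(\lambda)$ and no logarithmic Sobolev inequality.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is a direct consequence of \cite{CR,OV}; the new statement is (b). For the measure in (b), $\|P_tf\|_q\ge\|f\|_p$ holds for all $t>0$ and all $q\le0\le p<1$ with $\frac{1-q}{1-p}\le e^{\lambda t}$. This measure also satisfies $\TI(\lambda)$. So the condition $K<\lambda$, under which Otto and Villani derive $\LSI$ from $\TI(\lambda)$, cannot be relaxed even to $K\le\lambda$.
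\end{remark}

\begin{proof}
(a) By \cite[Remark 1.2 and Corollary 2.1]{CR}, $\ETI(\lambda,t)$ implies $W_2^2(\mu,m)\le t\coth(\lambda t/2)\,\ent(\mu|m)$. Letting $t\to0$ gives $\TI(\lambda)$. The HWI inequality (Lemma \ref{curv}) then gives $(1-K/\lambda)\ent\le\sqrt{2\ent I/\lambda}$, which is the claim.

\medskip
(b) By scaling we may take $\lambda=1$. Put $k(t)=e^t-1$. By \eqref{onetwo}, we need $\kappa(t)\ge k(t)$ for all $t$. The potential will consist of arcs with $V''=-1$. On such an arc the diffusion is Gaussian with variance exactly $k(t)$, which is why the constants match.

\medskip\noindent\emph{Step 1: the potential.}
Let $\delta=10^{-3}$, $x_0=\delta$ and $a_0=1/\delta$. Numbers $a_0\le a_1\le a_2\le\cdots$ will be chosen in Step 3. For $i\ge1$ put
\[ x_i=x_{i-1}+ia_i,\qquad I_i=(x_{i-1},x_i],\qquad\ell_i(x)=a_i+x_i-x . \]
The function equal to $0$ on $[0,x_0]$ and to $\ell_i$ on $I_i$ has only upward jumps. On a short interval to the left of each jump, interpolate between the two affine pieces with a smooth nondecreasing cutoff. Take the result as $V'$ on $\R_+$. This gives a smooth even potential, normalized so that $\rho=e^{-V}$ is a probability density, such that
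\begin{gather*}
V''\ge-1,\qquad V'\ge0\text{ on }\R_+,\qquad V(x_0)\le V(0)+1,\\
V'\ge\max(\ell_i,a_i)\text{ on }[x_{i-1},\infty),\qquad V'=\ell_i\text{ on }[x_{i-1},x_i-1].
\end{gather*}

The inequality $\LSI$ fails for every choice of the $a_i$. Indeed, translate a fixed smooth bump $\phi$ with $\int\phi^2\De x=1$ so that it is supported in $J=[x_i-2,x_i-1]$, and let $g=\phi e^{V/2}$. Then $\cE(g)=\int(\phi'+V'\phi/2)^2\De x=O(a_i^2)$, whereas
\[ \mathrm{Ent}_m(g^2)\ge-\log m(J)\ge V(x_i-2)\ge V(0)+\tfrac12(ia_i-2)^2 . \]

\noindent\emph{Step 2: estimates that do not depend on the $a_i$.}
For $0\le y\le x$ we have $V(x)-V(y)\ge(x-y-\delta)_+/\delta$. With $\bar F(y)=m((y,\infty))$, it follows that
\[ \bar F(y)\le2\delta\rho(y),\qquad\rho(y)\int_0^y\rho^{-1}\le2\delta\qquad(y\ge0). \]
By Lemma \ref{line}(a), $\gamma\ge1/(16\delta^2)>16000$. In particular, the function $c$ of Lemma \ref{reg} satisfies
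\begin{equation}\label{cbound}
c(s)\ge s/8,\qquad c(t/2)\ge k(t)/16 .
\end{equation}
Let $S(y)=4\delta^2+\int_0^{|y|}\rho^{-1}$. For $h\in H^1_b$ we have $h(y)-m(h)=\int h'(z)(\one_{z<y}-\bar F(z))\De z$. The kernel is at most $1$ in absolute value between $0$ and $y$, and equals $\pm\bar F(|z|)$ elsewhere. Since $2\int_0^\infty\bar F^2/\rho\le4\delta^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
h(y)\le m(h)+\sqrt{S(y)\,\cE(h)} .
\end{equation}
Finally, $\bar F(0)=\frac12$ and $V(x_0)\le V(0)+1$ give $\frac1{4\delta}\le\rho(0)\le\frac e{2\delta}$. Therefore
\begin{equation}\label{Sbound}
S(x_0)\le15\delta^2,\qquad S\rho\le1 .
\end{equation}

\noindent\emph{Step 3: hitting probabilities and the choice of $a_i$.}
Let $T_i=16(i+x_{i-1})$. Choose $\eta_i\in(0,\frac14)$ so small that
\begin{equation}\label{eta}
(1+\eta_i)\,k(t)\le(1+1/i)\,k((1-2\eta_i)t)\qquad\text{for }0<t\le T_i .
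\end{equation}
Set $s_i(t)=\eta_it$ for $t\le T_i$ and $s_i(t)=t/2$ for $t>T_i$. With $\Lambda_i=8k(T_i)/(\eta_iT_i)\ge32$, \eqref{cbound} gives $k(t)\le\Lambda_i\,c(s_i(t))$ for all $t$. All these quantities depend only on $i$ and $x_{i-1}$.

Let $\tau_y$ be the hitting time of $y$. We claim that there is $C_i$, \emph{depending only on $i$ and $x_{i-1}$}, such that
\begin{equation}\label{hit}
-k(t)\log\PP_x\big(\tau_y\le t-s_i(t)\big)\le C_i+\frac{i+1}{i+2}\big(V(x)-V(y')\big)
\end{equation}
for all $t>0$, $x\in I_i$ and $x_0\le y<x$, where $y'=\max(y,x_{i-1})$. By the strong Markov property, we may treat separately the passages from $x$ to $y'$ and from $y'$ to $y$. Put $D=x-y'\le ia_i$.

Suppose first that $t\le T_i$, and let $r=(1-2\eta_i)t$. Let $Y$ solve $\De Y=-\frac12\ell_i(Y)\De t+\De B$ with $Y_0=x$. Up to time $\tau_{y'}$ we have $(X-Y)'\le\frac12(X-Y)$, hence $X\le Y$. The variable $Y_r$ is Gaussian, with mean at most $x$ and variance $k(r)$. So, for a standard Gaussian $Z$,
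\[ \PP_x(\tau_{y'}\le r)\ge\PP(Y_r\le y')\ge\PP\big(Z\ge D/\sqrt{k(r)}\big). \]
For $z\ge0$ and $\eta>0$ we have $-\log\PP(Z\ge z)\le(1+\eta)z^2/2+C(\eta)$. By \eqref{eta},
\[ -k(t)\log\PP_x(\tau_{y'}\le r)\le(1+1/i)\,D^2/2+C(\eta_i)\,k(T_i). \]
On the other hand,
\[ V(x)-V(y')\ge a_iD+D^2/2\ge(1+2/i)\,D^2/2 . \]
We allow the remaining time $\eta_it$ for the second passage. The drift is nonpositive, so $\PP_{y'}(\tau_y\le\eta_it)\ge\PP(Z\ge x_{i-1}/\sqrt{\eta_it})$. This contributes at most $k(t)\big(x_{i-1}^2/(\eta_it)+C(1)\big)$, which is bounded on $(0,T_i]$. This proves \eqref{hit} for $t\le T_i$.

Suppose now that $t>T_i$. In each passage the drift is at most $-a/2$ and the distance is at most $at/16$, with $a=a_i$ for the first and $a=a_0$ for the second. So each passage takes longer than $t/4$ with probability at most
\[ \PP(B_{t/4}\ge at/16)\le e^{-a^2t/128}\le e^{-t}/4 . \]
The left side of \eqref{hit} is then at most $-k(t)\log(1-e^{-t}/2)\le1$. The claim is proved.

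By \eqref{hit} and \eqref{Sbound}, for $x_0\le y<x_i$,
\[
S(y)\int_{I_i\cap(y,\infty)}\PP_x\big(\tau_y\le t-s_i(t)\big)^{-k(t)}m(\De x)
\le e^{C_i}\int_{y'}^\infty e^{-\frac{a_i(x-y')}{i+2}}\De x=\frac{(i+2)e^{C_i}}{a_i}.
\]
Neither $C_i$ nor $\Lambda_i$ depends on $a_i,a_{i+1},\dots$. We can therefore choose $a_i\ge a_{i-1}$ inductively, so large that for all $t>0$ and $y\ge x_0$
\begin{equation}\label{block}
\int_{I_i\cap(y,\infty)}\PP_x\big(\tau_y\le t-s_i(t)\big)^{-k(t)}m(\De x)\le\frac{2^{-i-3}e^{-\Lambda_i}}{\Lambda_iS(y)} .
\end{equation}

\noindent\emph{Step 4: conclusion.}
Fix $t>0$ and a bounded $f$ with $m(f)=0$. Write $k=k(t)$ and $w=kQ_tf$. We must show that $m(e^w)\le1$. Let $g_s$ be given by Lemma \ref{reg}, and put
\[ \xi=-k\,m(g_{t/2})\ge0,\qquad\xi_1=\min(\xi,1). \]
If $\xi=0$, then $g_{t/2}=0$ and $w\le0$. So assume $\xi>0$.

Let $s\le t/2$ and $\Lambda$ satisfy $k\le\Lambda c(s)$. Then $\xi'=-k\,m(g_s)$ lies in $[0,\xi]$, and $k^2\cE(g_s)\le\Lambda\xi'$. For $r\ge s$ we have $Q_rf\le P_{r-s}g_s$, so \eqref{sob} gives
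\begin{equation}\label{point}
kQ_rf(y)\le-\xi'+\sqrt{\Lambda S(y)\xi'}\le\min\Big\{\sqrt{\Lambda S(y)\xi},\ \Lambda S(y)/4\Big\}.
\end{equation}
Taking $s=t/2$ and $\Lambda=16$, we see that $w\le1$ on $[-x_0,x_0]$.

For $i\ge1$, let $y_i$ be the smallest $y\ge x_0$ with $\Lambda_iS(y)\xi_1\ge1$. Use \eqref{point} with $s=s_i(t)$ and $\Lambda=\Lambda_i$. If $y_i>x_0$, then $\Lambda_iS(y_i)\xi_1=1$, and so $kQ_rf\le1$ on $[-y_i,y_i]$. If $y_i=x_0$, then $kQ_rf(\pm y_i)\le\Lambda_i$. In both cases
\[ w\le1\text{ on }[-y_i,y_i],\qquad kQ_rf(\pm y_i)\le\Lambda_i\ \text{ for all }r\ge s_i(t). \]
For $x>y_i$, the strong Markov property at $\tau_{y_i}$ now gives
\[ P_te^{-f}(x)\ge e^{-\Lambda_i/k}\,\PP_x\big(\tau_{y_i}\le t-s_i(t)\big), \]
and symmetrically for $x<-y_i$. Since $e^w=(P_te^{-f})^{-k}$, \eqref{block} shows that the integral of $(e^w-e)_+$ over $I_i\cup(-I_i)$ is at most $2^{-i-2}\xi_1$. Summing over $i$,
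\begin{equation}\label{big}
m\big((e^w-e)_+\big)\le\xi_1/4 .
\end{equation}

It remains to bound $m(e^{\min(1,w)})$. We have $w\le kP_{t/2}g_{t/2}=z-\xi$, where $m(z)=0$ and $m(z^2)\le16\xi/\gamma\le\xi/1000$. If $\xi\le1$, Taylor's formula gives $e^{\min(1,z-\xi)}\le e^{-\xi}(1+z)+\frac e2z^2$. Hence
\[ m\big(e^{\min(1,w)}\big)\le e^{-\xi}+\xi/500\le1-\xi/4 . \]
If $\xi>1$, Chebyshev's inequality gives
\[ m\big(e^{\min(1,w)}\big)\le e^{-\xi/2}+e\,m(z>\xi/2)\le e^{-1/2}+4e/1000\le3/4 . \]
In both cases the bound is $1-\xi_1/4$. Adding \eqref{big}, we obtain $m(e^w)\le1$.
\end{proof}

\subsubsection*{Talagrand's inequality}

\begin{theorem}[$\ETI$ and $\TI$]\label{t2}
\leavevmode
\begin{enumerate}[(a)]
\item If $\mathrm{Hess}\,V\ge-K$ for some $K>0$, then $\TI(\lambda)$ implies $\kappa(t)\ge\lambda(1-e^{-Kt})/K$. For such potentials, $\TI$ is thus equivalent to each condition of Theorem \ref{char}.
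\item The measure on $\R$ with potential $V(x)=x^2+\frac12\log(1+x^2)\sin(x^2)+\mathrm{const}$ satisfies $\TI$ but not $\ETI$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\tau=(1-e^{-Kt})/K$. Integrate the log-Harnack inequality (Lemma \ref{curv}) against an optimal coupling of $\mu$ and $m$. This gives
\[ \mu(Q_tf)\le m(f)+\frac{W_2^2(\mu,m)}{2\tau}\le m(f)+\frac{\ent(\mu|m)}{\lambda\tau}. \]
Optimizing over $\mu$ yields $\kappa(t)\ge\lambda\tau$. The converse implication is part of \eqref{chain}.

(b) The ratio $e^{-V}/e^{-x^2}$ lies between constant multiples of $(1+|x|)^{-1}$ and $1+|x|$. So, for $x\ge0$,
\begin{equation}\label{gtails}
c\,(1+x)^{-2}e^{-x^2}\le\bar F(x)\le C_0e^{-x^2},\qquad\int_0^xe^V\le C_0e^{x^2}.
\end{equation}
By Lemma \ref{line}(a), $\gamma>0$. For $r\ge1$ we also have
\[ \frac{\bar F(x+r)}{\bar F(x)}\le\frac{C_0}c(1+x)^2e^{-2xr-r^2}\le\frac{C_0}c\,e^{-r^2}. \]
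By Lemma \ref{line}(b), $m$ satisfies $\TI$.

Suppose that (v) holds with constant $C$. We have $V'(0)=0$, and $V'(x)/(2x)=1+\frac12\log(1+x^2)\cos(x^2)+o(1)$ as $x\to\infty$. So $V'$ has arbitrarily large zeros $R$, and for these $h=\frac12V'\one_{[0,R]}$ is Lipschitz. Expanding $\int(g'-hg)^2\De m\ge0$ and integrating by parts, we get
\[ \int_0^R\Big(\frac14V'^2-\frac12V''\Big)g^2\,\De m\le\cE(g)\qquad\forall g\in H^1_b . \]
For large $R$ we have $|V''|\le C_1R^2\log R$ on $[0,R]$. The oscillating term of $V$ makes order $R^2$ oscillations of amplitude of order $\log R$ on $[R/2,R]$, so $\int_0^R|V'|\ge2c_1R^2\log R$. Here $c_1,C_1>0$ do not depend on $R$. Fix $\eta\in(0,1]$ with $CC_1\eta\le c_1/2$, and set
\[ u(x)=\frac\eta2\int_0^x|V'|\one_{[0,R]},\qquad\alpha=\eta^2C_1R^2\log R . \]
Then $u\in\cF_\alpha$, $u\ge2C\alpha$ on $[R,\infty)$, and $m(u)$ is bounded uniformly in $R$. For large $R$, condition (v) gives $\bar F(R)\le\alpha e^{-\alpha}$. This contradicts \eqref{gtails}, since $\alpha/R^2\to\infty$.
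\end{proof}

Theorems \ref{sharp}(b), \ref{shear} and \ref{t2}(b) together give the following.

\begin{cor}
None of the implications $\LSI\Rightarrow\ETI_\infty\Rightarrow\ETI\Rightarrow\TI$ can be reversed.
\end{cor}

\section{Appendix}

Besides the variational formula $\log m(e^\varphi)=\sup_\mu\{\mu(\varphi)-\ent(\mu|m)\}$, we used the following known results, stated here in our normalization.

\begin{lemma}[Cheeger's inequality \cite{LS}]\label{cheeger}
Let $P$ be an $m$-reversible Markov kernel with $m(\one_{A^c}P\one_A)\ge h\,m(A^c)$ whenever $m(A^c)\le\frac12$. Then $m(fPf)\le(1-h^2/8)\,m(f^2)$ for all centered $f\in L^2(m)$.
\end{lemma}

\begin{lemma}[Criteria on the line]\label{line}
Let $m=e^{-V}\De x$ be even on $\R$, and let $\bar F(x)=m((x,\infty))$.
\begin{enumerate}[(a)]
\item $1/\gamma\le4\sup_{x>0}\bar F(x)\int_0^xe^V$.
\item If $\gamma>0$ and $r^2\le C\big(1+\log\frac{\bar F(x)}{\bar F(x+r)}\big)$ for some $C$ and all $x,r\ge0$, then $m$ satisfies $\TI$.
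\end{enumerate}
\end{lemma}

Part (a) is Muckenhoupt's criterion \cite{Muc}. Part (b) is the even case of the main theorem of \cite{Goz}. That theorem says that $\TI$ holds if and only if $\gamma>0$ and the monotone map $T$ sending $\frac12e^{-|x|}\De x$ to $m$ satisfies $|T(x)-T(y)|\le C\sqrt{1+|x-y|}$ for some $C$.

\begin{lemma}[Consequences of a curvature bound]\label{curv}
Let $\mathrm{Hess}\,V\ge-K$ with $K\ge0$. For a probability measure $\mu=g^2m$ with $W_2(\mu,m)<\infty$ and $I=4\cE(g)$, the HWI inequality \cite{OV,BGL} reads
\[ \ent(\mu|m)\le W_2(\mu,m)\sqrt I+\frac K2W_2^2(\mu,m). \]
For $K>0$, bounded $f$ and $x,y\in\R^d$, the log-Harnack inequality \cite{BGL,Wan} reads
\[ Q_tf(x)\le P_tf(y)+\frac{K|x-y|^2}{2(1-e^{-Kt})} . \]
\end{lemma}

\end{document}
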